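\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\begin{document}

\title{Constant Shares in Procurement:\\ A Short Proof of Optimality and Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Why should a buyer who knows only that a supplier's cost is increasing and convex pay a fixed share of his utility? Bergemann, Heumann and Morris (2025) show that, under isoelastic demand, one such rule is the unique mechanism that guarantees him the largest fraction of the efficient social surplus. We give a short proof of their theorem. We apply one incentive constraint where the seller's rent, as a fraction of the efficient surplus, is nearly largest or nearly smallest. It forces the two extremes to coincide, and this determines the mechanism. The proof needs no smoothing, no concavification and no case analysis of the payment rule.

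\medskip
\noindent\textsc{JEL Classification:} D44, D47, D82.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

A buyer often has to commit to a payment rule before he learns anything about his supplier's technology. Without a prior, he can still rank payment rules by the fraction of the efficient social surplus that they leave him in the worst case. Bergemann, Heumann and Morris (2025), henceforth BHM, solve this problem for power utility and convex costs. Their main result, restated here as Theorem \ref{thm:main}, identifies the best guarantee and shows that exactly one deterministic mechanism delivers it. That mechanism pays the seller a constant share of the buyer's utility.

The guarantee of a constant share is easy to compute. The work lies in excluding every other payment rule, since a rule may have jumps, kinks and convex stretches. BHM first approximate the rule by a differentiable one and prove a four-part lemma about its concave envelope. They then treat three cases: the share paid by the envelope falls somewhere, or it is monotone with the wrong limit at infinity, or it is monotone with the wrong limit at zero.

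We avoid all of these steps by studying the seller's rent. For a seller with constant marginal cost, let $x$ be her output as a fraction of the efficient output, and let $r$ be her rent as a fraction of the efficient surplus. Every constant share mechanism has $x=r$. Under an arbitrary mechanism, one incentive constraint produces sellers for whom $r$ approaches its supremum and, in the limit, $x\le r$. Such a seller is paid at least as much as under the constant share that elicits the same output. The mechanism can therefore match the best constant share only if the supremum of $r$ equals the rent that this share concedes. The same argument applies to the infimum. So $r$ is constant, and the payment rule can be read off from it.

The upper bound and uniqueness thus come from a single chain of inequalities. The proof uses only elementary calculus and convexity. It also carries over to the regulation problem of BHM (Proposition \ref{prop:reg}).

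\subsection{Related Literature}

The closest work is BHM, which contains the only earlier proof of Theorem \ref{thm:main} that we know. The model and the results are theirs. So is the choice of worst-case costs, which are zero up to a kink and linear beyond it, and so is the aim of finding a point at which a mechanism does no better than a constant share. Our verification that the constant share attains the bound is their deadweight loss estimate, written as one supporting line inequality. Our contribution is the argument that excludes all other mechanisms.

Bergemann, Heumann and Morris (2023) prove that constant markups are optimal in a pricing problem by exhibiting a worst-case prior, and BHM do the same for procurement with linear costs. That method does not give Theorem \ref{thm:main}. A bound obtained from a prior also applies to randomized mechanisms, and BHM show that randomization improves the guarantee when costs are convex.

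Hartline, Johnsen and Li (2025) reduce a robust auction problem to scale-invariant mechanisms by averaging over rescalings; see also Anunrojwong (2026). Such a reduction shows that invariant mechanisms suffice, whereas we must also show that all others are strictly worse. Carroll (2015) derives linear contracts from a worst-case criterion in a moral hazard model.

Two of our tools are familiar. Describing a mechanism by the agent's rent, whose slope gives the allocation, is standard from Myerson (1981) and Baron and Myerson (1982). The idea that a bounded function nearly satisfies a first-order condition at some nearly extremal point underlies the variational principle of Ekeland (1974). We need only a two-point version, which follows from the definitions of supremum and infimum.

\section{Model}

\subsection{Payoffs}

We use the model of BHM. The buyer values a quantity $q\ge 0$ at
\[
u(q)=\frac{q^{\sigma}}{\sigma},\qquad \sigma\in(0,1).
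\]
The seller has a cost function $c:\mathbb{R}_+\to\mathbb{R}_+$, and both parties have quasilinear payoffs. The efficient social surplus is
\[
W(c)\triangleq\sup_{q\ge0}\{u(q)-c(q)\}.
\]
Let $\mathcal{C}_{cx}$ be the set of weakly increasing, weakly convex costs with $0<W(c)<\infty$. If $c(0)=0$, the last condition says only that $c$ is not identically zero. Our upper bound uses only costs with $c(0)=0$, so it does not matter whether $c(0)>0$ is allowed.

\subsection{Private Information and Mechanism}

Only the seller knows $c$. A mechanism is a payment rule $t:\mathbb{R}_+\to\mathbb{R}_+$ with $t(0)=0$. It need not be monotone or continuous. The seller supplies $q(c,t)$, the smallest maximizer of $t(q)-c(q)$. At $q=q(c,t)$, the buyer and the seller receive
\[
U(c,t)\triangleq u(q)-t(q)\quad\text{and}\quad \Pi(c,t)\triangleq t(q)-c(q).
\]

\subsection{The Buyer Surplus Ratio Guarantee}

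The guarantee of a mechanism is
\[
G(t)\triangleq\inf_{c\in\mathcal{C}_{cx}}\frac{U(c,t)}{W(c)}.
\]
As in BHM, this definition presupposes that the seller's choice exists. If it fails to exist for some cost, we set $G(t)=-\infty$. The competitive ratio is the largest value of $G$.

\section{The Linear Cost Environment}

Sellers with linear costs provide the units in which we measure a mechanism. Call the seller with cost $c(q)=pq$, where $p>0$, \emph{type $p$}, and write $a\triangleq\sigma/(1-\sigma)$. The efficient output and the efficient surplus of type $p$ are
\[
D(p)\triangleq p^{-\frac{1}{1-\sigma}},\qquad
V(p)\triangleq\max_{q\ge0}\{u(q)-pq\}=\frac{p^{-a}}{a},
\]
so that $V'=-D$. At the quantity $q=xD(p)$, cost and utility are
\begin{equation}
pq=axV(p),\qquad u(q)=(1+a)x^{\sigma}V(p). \label{eq:units}
\end{equation}

Given a mechanism $t$, let $q_p$ be the choice of type $p$ and let $\pi(p)\triangleq t(q_p)-pq_p$ be her rent. Her \emph{relative output} and \emph{relative rent} are
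\[
x(p)\triangleq\frac{q_p}{D(p)},\qquad r(p)\triangleq\frac{\pi(p)}{V(p)}.
\]
For example, the constant share mechanism $t=zu$ gives $x(p)=r(p)=z^{1/(1-\sigma)}$ for every $p$.

\section{The Nonlinear Cost Environment}\label{sec:nonlinear}

With convex costs, nature can make the first $q_p$ units of type $p$ free. We will see that this leaves the trade unchanged and raises the efficient surplus by $pq_p$, provided $x(p)\le1$. The buyer's ratio is then $R(x(p),r(p))$, where
\begin{equation}
R(x,r)\triangleq\frac{(1+a)x^{\sigma}-ax-r}{1+ax}. \label{eq:R}
\end{equation}
This function is continuous on $[0,1]\times\mathbb{R}$ and strictly decreasing in $r$. On the diagonal, with $z=x^{1-\sigma}$,
\[
R(x,x)=\frac{x^{\sigma}-x}{1-\sigma+\sigma x}
=\frac{1-z}{(1-\sigma)z^{\frac{\sigma}{\sigma-1}}+\sigma z}.
\]
The last expression, read as zero at $z=0$, is the one that BHM maximize to define their bound and their share. Their bound is therefore
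\[
B(\sigma)\triangleq\max_{x\in[0,1]}R(x,x).
\]
Since $R(x,x)$ is zero at the endpoints and positive between them, $B(\sigma)>0$ and every maximizer is interior. Every maximizer also maximizes the strictly concave function $x^{\sigma}-x-B(\sigma)(1-\sigma+\sigma x)$. Hence there is exactly one, which we call $x^{\ast}$, and their share is
\[
z^{\ast}\triangleq(x^{\ast})^{1-\sigma}\in(0,1).
\]

\begin{theorem}[Buyer Surplus Guarantee; BHM, Theorem 1]
\label{thm:main}$\quad$\newline
No mechanism $t$ has $G(t)>B(\sigma)$. Exactly one mechanism has $G(t)=B(\sigma)$, namely $t(q)=z^{\ast}u(q)$ for all $q\ge0$.
\end{theorem}

The proof is in the Appendix. For intuition, suppose that $r$ is differentiable and attains its maximum and its minimum. The envelope condition $\pi'(p)=-q_p$ can be written as
\[
x(p)=r(p)-\frac{p\,r'(p)}{a}.
\]
At either extremum we have $x=r$, so nature can hold the buyer to $R(r,r)$. This is less than $B(\sigma)$ unless $r=x^{\ast}$. A guarantee of $B(\sigma)$ thus requires $\min r=\max r=x^{\ast}$. The proof dispenses with both suppositions by using a difference quotient in place of the derivative.

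\section{A Related Application: Regulation}

Consider a regulator who maximizes $U+\alpha\Pi$, where $\alpha\in[0,1)$. Let $B_\alpha(\sigma)$ and $z_\alpha^{\ast}$ be the maximum and the maximizer over $z\in[0,1]$ of
\begin{equation}
\frac{1-(1-\alpha)z}{(1-\sigma)z^{\frac{\sigma}{\sigma-1}}+\sigma z}. \label{eq:reg}
\end{equation}

\begin{proposition}[Regulation; BHM, Theorem 3]
\label{prop:reg}$\quad$\newline
The infimum of $(U(c,t)+\alpha\Pi(c,t))/W(c)$ over $\mathcal{C}_{cx}$ never exceeds $B_\alpha(\sigma)$. It equals $B_\alpha(\sigma)$ exactly when $t=z_\alpha^{\ast}u$.
\end{proposition}

We exclude $\alpha=1$ because rents are then costless and uniqueness fails. The rule $t=u$ is efficient, and it remains so if a fixed bonus is added at every positive quantity.

\section{Conclusion}

A worst-case guarantee must cover both the sellers who keep the largest fraction of the surplus and those who keep the smallest. At each of these extremes, incentive compatibility prevents a mechanism from improving on a constant share. Since only one constant share is best, an optimal mechanism concedes the same fraction at both extremes, and hence to every type. This is enough to identify the payment at every quantity.

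\section{Appendix: Omitted Proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $B=B(\sigma)$. Part I shows that $G(t)\ge B$ implies both $G(t)=B$ and $t=z^{\ast}u$. Part II shows that $G(z^{\ast}u)\ge B$.

\medskip
\textbf{(Part I: Upper Bound and Uniqueness)} Suppose that $\beta\triangleq G(t)\ge B$. Type $p$ can earn zero by supplying nothing. Her trade creates a surplus of at most $V(p)$, of which the buyer receives at least $\beta V(p)$. Hence
\begin{equation}
0\le r(p)\le1-\beta<1\qquad\text{for all }p>0. \label{eq:bounded}
\end{equation}

\textbf{(Step 1: The kinked cost)} Fix $p$ and let $c(q)=p\max\{q-q_p,0\}$. The optimality of $q_p$ for type $p$ says that
\[
t(q)\le t(q_p)+p(q-q_p)\qquad\text{for all }q\ge0.
\]
Thus $t(q)-c(q)\le t(q_p)$ for all $q$, with strict inequality for $q<q_p$, and so $q(c,t)=q_p$. If $x(p)\le1$, then $W(c)\ge u(D(p))-c(D(p))=V(p)+pq_p$. The guarantee then gives
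\[
u(q_p)-pq_p-\pi(p)=U(c,t)\ge\beta\,\bigl(V(p)+pq_p\bigr).
\]
By \eqref{eq:units} and \eqref{eq:R}, this reads
\begin{equation}
R(x(p),r(p))\ge\beta\qquad\text{whenever }x(p)\le1. \label{eq:test}
\end{equation}

\textbf{(Step 2: The relative rent is constant)} Let $L$ be either $\sup r$ or $\inf r$. For each $\varepsilon\in(0,1)$, choose types $p_\varepsilon$ and $p'_\varepsilon=(1-\varepsilon)p_\varepsilon$ with
\begin{equation}
r(p_\varepsilon)\ge L-\varepsilon^{2}\quad\text{and}\quad r(p'_\varepsilon)\le L+\varepsilon^{2}. \label{eq:pair}
\end{equation}
This is possible because one of the two inequalities holds for every type and the other holds for some type. Type $p'_\varepsilon$ can imitate type $p_\varepsilon$, so
\[
\pi(p'_\varepsilon)\ge\pi(p_\varepsilon)+\varepsilon\,p_\varepsilon\,q_{p_\varepsilon}.
\]
Divide by $V(p_\varepsilon)$ and use \eqref{eq:units} and \eqref{eq:pair}. As $\varepsilon\to0$,
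\[
x(p_\varepsilon)\le\frac{(1-\varepsilon)^{-a}(L+\varepsilon^{2})-(L-\varepsilon^{2})}{a\varepsilon}=L+O(\varepsilon).
\]
Along some sequence $\varepsilon\to0$, therefore, $x(p_\varepsilon)$ converges to a limit $x\in[0,L]$. Since $L<1$ by \eqref{eq:bounded}, inequality \eqref{eq:test} applies for small $\varepsilon$. Together with \eqref{eq:pair}, it gives $R(x(p_\varepsilon),L-\varepsilon^{2})\ge\beta$. In the limit,
\[
B\le\beta\le R(x,L)\le R(x,x)\le B.
\]
Equality must hold throughout. So $\beta=B$. Also $L=x$, because $R$ is strictly decreasing in its second argument, and $x=x^{\ast}$, because the maximizer is unique. Thus $\sup r=\inf r=x^{\ast}$, that is, $\pi=x^{\ast}V$.

\textbf{(Step 3: The payment rule)} Every type $s>0$ can supply $q_p$, so $\pi(s)+sq_p\ge t(q_p)$, with equality at $s=p$. Since $\pi=x^{\ast}V$ is differentiable, it follows that $q_p=-\pi'(p)=x^{\ast}D(p)$. By \eqref{eq:units},
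\[
t(q_p)=\pi(p)+pq_p=(1+a)x^{\ast}V(p)=z^{\ast}u(q_p).
\]
As $p$ varies, $q_p=x^{\ast}D(p)$ takes every positive value. Since $t(0)=0$, we conclude that $t=z^{\ast}u$.

\medskip
\textbf{(Part II: Attainment)} Let $t=z^{\ast}u$ and $c\in\mathcal{C}_{cx}$. The cost is continuous, has finite slope at zero and eventually grows at least linearly. So the strictly concave function $z^{\ast}u-c$ has a unique maximizer $\widehat q$, and $\widehat q>0$. By the first-order condition, $p\triangleq z^{\ast}u'(\widehat q)$ is a subgradient of $c$ at $\widehat q$:
\[
c(q)\ge c(\widehat q)+p(q-\widehat q)\qquad\text{for all }q\ge0.
\]
The definition of $p$ gives $\widehat q=x^{\ast}D(p)$. Hence, by \eqref{eq:units},
\begin{equation}
W(c)\le V(p)+p\widehat q-c(\widehat q)=(1+ax^{\ast})V(p)-c(\widehat q). \label{eq:support}
\end{equation}
Since $R(x^{\ast},x^{\ast})=B$ and $c(\widehat q)\ge0$, the buyer receives
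\[
(1-z^{\ast})u(\widehat q)=(1+a)\bigl((x^{\ast})^{\sigma}-x^{\ast}\bigr)V(p)
=B\,(1+ax^{\ast})V(p)\ge B\,W(c).
\]
Thus $G(z^{\ast}u)\ge B$.
\end{proof}

\bigskip

\begin{proof}[Proof of Proposition \ref{prop:reg}]
Replace $R$ by
\[
R_\alpha(x,r)\triangleq\frac{(1+a)x^{\sigma}-(1-\alpha)(ax+r)}{1+ax},
\]
which is again continuous and strictly decreasing in $r$. Its diagonal is \eqref{eq:reg} at $z=x^{1-\sigma}$. The diagonal is zero at $x=0$, and at $x=1$ it has value $\alpha$ and slope $-(1-\alpha)(1-\sigma)<0$. So $B_\alpha>\alpha$ and the maximizer $x_\alpha^{\ast}$ is interior. It is unique by strict concavity, as in Section \ref{sec:nonlinear}.

Suppose that $t$ gives the regulator a guarantee $\beta\ge B_\alpha$. Against type $p$ he receives at most $V(p)-(1-\alpha)\pi(p)$, so \eqref{eq:bounded} becomes $0\le r\le(1-\beta)/(1-\alpha)<1$. Against the kinked cost he receives $u(q_p)-(1-\alpha)t(q_p)$, so \eqref{eq:test} holds for $R_\alpha$. Steps 2 and 3 then apply unchanged and give $\beta=B_\alpha$ and $t=z_\alpha^{\ast}u$.

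Conversely, let $t=z_\alpha^{\ast}u$ and define $\widehat q$ and $p$ as in Part II. Then \eqref{eq:support} holds with $x_\alpha^{\ast}$, and
\[
U(c,t)+\alpha\Pi(c,t)=B_\alpha(1+ax_\alpha^{\ast})V(p)-\alpha c(\widehat q)\ge B_\alpha W(c),
\]
because $\alpha<B_\alpha$ and $c(\widehat q)\ge0$.
\end{proof}

\end{document}
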